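\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathcal M}
\newcommand{\Mr}{\mathcal M_{rec}}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\reach}{\operatorname{reach}}

\title{The complexity of fitting a manifold to data with large noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\MM$ be a $d$-dimensional $C^{s-1,1}$ submanifold of the unit ball of $\R^n$, with volume at most $V$ and reach at least $\tau$. We observe uniform samples from $\MM$ with added Gaussian noise of covariance $\sigma^2I_n$, where $\sigma\ge1$. Put
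\[K=d\log(2d)+\log V+d\,\eps^{-1/s}.\]
For $s\ge3$, we use $n(\sigma K)^{O(K)}$ samples and $n^{O(1)}(\sigma K)^{O(K)}$ operations to construct a smooth manifold within Hausdorff distance $\eps$ of $\MM$ whose reach is at least $(1-\theta)\tau$, for any fixed $\theta>0$. For $s=2$ we construct an $\eps$-net at the same cost. No convexity or exposedness is assumed. We also prove that $(\sigma K)^{\Omega(K)}$ samples are necessary. Hence the minimax rate is $(\log\log N/\log N)^s$. When the remaining parameters are constant, the problem is polynomial in $n$ exactly for $d=O(\log n/(\log\log n)^2)$. This answers the open questions of Fefferman, Ivanov, Lassas and Narayanan, whose theorem requires $\MM$ to be $R$-exposed, runs in polynomial time for $d<c\sqrt{\log\log n}$, and gives reach $c\tau/d^6$.
\end{abstract}

\tableofcontents

\section{Introduction}

A common explanation for the success of inference in high dimension is that the data lie near a manifold of low dimension. In applications such as cryo-electron microscopy, however, the noise in a single coordinate can exceed the diameter of the manifold. No observation is then close to the manifold, and local averaging of observations is of no use. We ask how many observations and how much computation are needed to find a manifold that is close to the true one and has nearly the same reach.

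\subsection{A note on constants}
Unless stated otherwise, $c,C,C_1,\dots$ are positive constants that depend only on the geometric bounds $s,\tau,\Lambda$ and on the permitted loss of reach $\theta$. They never depend on $n,d,V,\sigma,\eps$ or $\eta$. A subscript such as $C_b$ indicates a further dependence. An \emph{operation} is an arithmetic operation or comparison on real numbers, the evaluation of an elementary function, or a Gaussian draw.

\subsection{The model}
Let $s\ge2$ be an integer and let $\MM$ belong to the class $\G^s=\G^s(d,n,V,\tau,\Lambda)$ of Definition~\ref{def:class}. In brief, $\MM$ is a closed $d$-dimensional submanifold of the unit ball of $\R^n$ with volume at most $V$, reach at least $\tau$, and derivatives up to order $s$ bounded by $\Lambda$. Let $\mu$ be the uniform probability measure on $\MM$. We observe
\[y_i=x_i+\zeta_i,\qquad i=1,\dots,N,\]
where $x_i\sim\mu$ and $\zeta_i\sim N(0,\sigma^2I_n)$ are all independent. The parameters, including $\sigma$, are known. We take $V\ge1$, since $V$ is only an upper bound, and $\sigma\ge1$, since noise can be added. For $0<\eps<1$ let
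\begin{equation}\label{eq:K}
K=d\log(2d)+\log V+d\,\eps^{-1/s}.
\end{equation}

\subsection{A survey of related work}
When $\sigma$ is small compared with $\tau$, efficient algorithms are given in \cite{FILN19,YSLY,LY}. The algorithm of \cite{FILN19} returns a manifold of reach at least $c\tau/d^6$.

For fixed $\sigma$ the problem is one of singular deconvolution. Genovese, Perone-Pacifico, Verdinelli and Wasserman \cite{GPVW} proved an upper bound $(\log N)^{-1/2+o(1)}$ for the Hausdorff risk, and a lower bound of order roughly $1/\log N$. Capitao-Miniconi, Gassiat and Leh\'ericy \cite{CGL} obtained the upper bound $(\log\log N)^{O(1)}/\log N$ for a class of compact supports, even for unknown noise. This is the best earlier rate that we know. Both papers work in fixed ambient dimension. Their lower bounds do not apply to $\G^s$, because \cite{GPVW} allows unbounded manifolds and \cite{CGL} imposes no bound on the reach.

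\subsection{The case of exposed manifolds}
A manifold is \emph{$R$-exposed} if each of its points lies on the boundary of a ball of radius $R$ that contains the manifold. For $R$-exposed manifolds in $\G^3$, Fefferman, Ivanov, Lassas and Narayanan \cite[Theorem 1.1]{FILN23} construct an $\eps$-approximation of reach at least $c\tau/d^6$ from
\[\tilde\Omega\Big(\exp\Big(\big(\tfrac{\sigma}{\eps\tau}\log\tfrac V{\tau^d}\big)^2\Big)\log\tfrac1\eta\Big)\]
samples, with failure probability $\eta$. Their running time is polynomial in $n$ if $d<c\sqrt{\log\log n}$ and the other parameters are constant. In their Section 13 they ask three questions. Must $\MM$ lie on the boundary of its convex hull? Can the restriction on $d$ be relaxed? Can the reach be improved? The later paper \cite{FGLMN} does without exposedness, but it denoises points by projecting them onto the convex hull and does not reconstruct $\MM$.

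\subsection{New contributions}
The following theorem answers all three questions affirmatively.

\begin{theorem}\label{thm:main}
Let $s\ge2$, $0<\theta<1$ and $0<\eta\le\frac12$. There is a randomized algorithm that, for every $\MM\in\G^s$, takes
\[N\ge n\,(\sigma K)^{CK}\log(1/\eta)\]
samples and, with probability at least $1-\eta$, produces the following.
\begin{enumerate}
\item A finite set $S$ with $d_H(S,\MM)\le\eps$.
\item If $s\ge3$, a function $F_{rec}$, see \eqref{eq:Frec}, whose zero set $\Mr$ is a closed $d$-dimensional $C^\infty$ manifold with
\[d_H(\Mr,\MM)\le\eps,\qquad \reach(\Mr)\ge(1-\theta)\tau .\]
\end{enumerate}
It performs at most $n^C(\sigma K_\eta)^{CK_\eta}$ operations, where $K_\eta=K+\log(1/\eta)$.
\end{theorem}

The exponent cannot be improved, even for exposed manifolds and with unlimited computation.

\begin{theorem}\label{thm:lower}
There are $\tau_0,\Lambda_0,\eps_0,c,C>0$, depending only on $s$, with the following property. Let $\tau\le\tau_0$, $\Lambda\ge\Lambda_0$ and $\eps\le\eps_0$. Suppose that an estimator based on $N$ samples has Hausdorff error at most $\eps$ with probability at least $3/4$, for every connected $1$-exposed $\MM\in\G^s$.
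\begin{enumerate}
\item If $n>d$, then $N\ge(\sigma K_0)^{cK_0}$, where $K_0=d\eps^{-1/s}$.
\item If $n\ge C(d\log(2d)+\log V)$, then $N\ge\max\{cn,\ (\sigma K)^{cK}\}$.
\end{enumerate}
\end{theorem}

In the range of part 2, the least sufficient number of samples $N^*$ therefore satisfies
\[\log N^*\asymp\log n+K\log(\sigma K)\]
uniformly in $n,d,V,\sigma,\eps$, and our running time is polynomial in $N^*$. We record two special cases, for $\tau\le\tau_0$ and $\Lambda\ge\Lambda_0$.

\begin{corollary}\label{cor:rate}
Fix $s,d,V,\sigma,\tau,\Lambda$ and $n>d$. As $N\to\infty$,
\[\inf_{\widehat\MM}\ \sup_{\MM\in\G^s}\E\, d_H(\widehat\MM,\MM)\asymp\Big(\frac{\log\log N}{\log N}\Big)^s .\]
\end{corollary}

\begin{corollary}\label{cor:dim}
Fix $s,V,\sigma,\tau,\Lambda,\theta$, $\eta\le1/4$ and $\eps\le\eps_0$. If $d=O(\log n/(\log\log n)^2)$, the algorithm of Theorem~\ref{thm:main} uses $n^{O(1)}$ samples and operations. If $d(\log\log n)^2/\log n\to\infty$, no estimator attains accuracy $\eps$ from $n^{O(1)}$ samples.
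\end{corollary}

Exposedness is avoided by peeling. We find a point near $\MM$ of almost maximal norm, cut off a small cap around it, and repeat on what is left. A point of maximal norm is exposed in the remaining set, whatever the shape of $\MM$. The resulting coarse net is refined with polynomial kernels, and a convex program turns the refined net into a manifold.

Several ingredients have precedents. Section~\ref{sec:oracle} is a quantitative relative of simulation--extrapolation \cite{CS}. Splitting a Gaussian observation into independent views, and analyticity in the scale of the signal, are also used by Do and Dao \cite{DD}. The recursive compression of tensors in Section~\ref{sec:tensor} is due, for finite mixtures, to Li and Liu \cite{LL}; see also Diakonikolas and Kane \cite{DK}. Reweighting by random linear forms comes from \cite{BKS}, and norming sets from \cite{JSW}. Section~\ref{sec:output} uses random projection of manifolds \cite{BW} and fitting by convex programming \cite{FMN}, and its output has the form used in \cite{FILN19}. The lower bounds rest on moment matching, as in \cite{HP,RV,WY}.

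\section{Preliminaries}

\subsection{Notation for manifolds}
We write $B(x,r)$ for a Euclidean ball, $d_H$ for Hausdorff distance, and $\omega_d$ for the volume of the unit $d$-ball. The orthogonal projections onto a subspace $T$ and onto its complement are $\Pi_T$ and $\Pi_T^\perp$, and $\Pi_p=\Pi_{T_p\MM}$. The symbol $\|\cdot\|$ is the operator norm of a linear or multilinear map, and $|\cdot|$ is the Euclidean norm of a vector or tensor. Throughout, $X\sim\mu$, and $Z,Z_0,Z_1,\dots$ are independent standard Gaussian vectors in $\R^n$.

\subsection{Geometric bounds}
Let $\MM$ be a closed $C^2$ submanifold of reach at least $\tau$, and let $p\in\MM$. The set of $x\in\MM$ with $|\Pi_p(x-p)|<\tau/8$ and $|\Pi_p^\perp(x-p)|<\tau/8$ is parametrized by
\[\varphi_p(u)=p+u+f_p(u),\qquad u\in T_p\MM,\quad|u|<\tau/8 .\]
Here $f_p$ takes values in $(T_p\MM)^\perp$, $f_p(0)=0$, $Df_p(0)=0$ and $\|D^2f_p\|\le C_0/\tau$, with $C_0$ absolute \cite[Lemma A.2]{FILN19}. If the second fundamental form is $\Lambda$-Lipschitz and $\Lambda\ge\tau^{-2}$, then $D^2f_p$ is $C_0\Lambda$-Lipschitz \cite[Lemma 3.4]{FILN23}.

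\begin{definition}\label{def:class}
The class $\G^s(d,n,V,\tau,\Lambda)$ consists of the closed $d$-dimensional $C^2$ submanifolds $\MM$ of the closed unit ball of $\R^n$ such that
\begin{itemize}
\item[(H1)] $\vol(\MM)\le V$ and $\reach(\MM)\ge\tau$;
\item[(H2)] for every $p\in\MM$, $\|D^jf_p\|\le\Lambda$ for $2\le j<s$, and $D^{s-1}f_p$ is $\Lambda$-Lipschitz.
\end{itemize}
\end{definition}

Up to an absolute factor in $\Lambda$, condition (H2) is automatic for $s=2$, and for $s=3$ it follows from hypotheses (G1) and (G3) of \cite{FILN23}. Their exposedness hypothesis (G2) is not used.

In proving Theorem~\ref{thm:main} we may assume that $\eps$ is below any given constant, since this changes $K$ only by a constant factor. In particular $K$ is as large as we need.

\begin{lemma}\label{lem:mass}
Let $b>0$ and $r\ge K^{-b}$. Then $\mu(B(p,r))\ge e^{-C_bK}$ for all $p\in\MM$. Consequently an $r$-separated subset of $\MM$ has at most $e^{C_bK}$ points.
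\end{lemma}
\begin{proof}
For $r\le c$, the ball $B(p,r)$ contains the graph over $\{|u|\le r/2\}$. Its mass is therefore at least $\omega_d(r/2)^d/V$. Now use $\omega_d\ge d^{-d/2}$ and
\begin{equation}\label{eq:dlogK}
d\log K\le d\log d+K\le2K.\qedhere
\end{equation}
\end{proof}

\subsection{Two reach criteria}
By Federer's criterion \cite[Theorem 4.18]{Fed}, $\reach(\MM)\ge\tau$ if and only if
\begin{equation}\label{eq:federer}
|\Pi_p^\perp(q-p)|\le|q-p|^2/(2\tau)\qquad\text{for all }p,q\in\MM .
\end{equation}
The second fundamental form then has norm at most $1/\tau$. It follows that
\begin{equation}\label{eq:tangent}
\|\Pi_p-\Pi_q\|\le\ell/\tau\quad\text{if $p,q$ are joined by a curve of length $\ell$ in $\MM$.}
\end{equation}
In particular $\|\Pi_p-\Pi_q\|\le C|p-q|$ for all $p,q\in\MM$.

\begin{proposition}[{\cite[Theorem 3.4]{AKC}}]\label{prop:AKC}
Let $\MM'$ be a smooth closed submanifold of reach $\tau'$. Then either some unit speed geodesic of $\MM'$ has curvature $1/\tau'$ at some point, or there are $x,x'\in\MM'$ with $|x-x'|=2\tau'$ such that $x'-x$ is normal to $\MM'$ at $x$.
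\end{proposition}

\section{An oracle for noiseless averages}\label{sec:oracle}

Fix a constant $b$. A \emph{window} is a function
\[w(x)=\PP[x+t^{-1/2}Z\in A],\]
where $1\le t\le bK$ and $A$ is an intersection of $m\le e^{bK}$ half-spaces. We allow $A=\R^n$. The Gaussian tail bound gives
\begin{equation}\label{eq:window}
w(x)\ge1-me^{-tr^2/2}\ \text{ if }B(x,r)\subseteq A,\qquad
w(x)\le e^{-tr^2/2}\ \text{ if }\dist(x,A)\ge r .
\end{equation}
A \emph{query} is a vector-valued map $q(x_1,\dots,x_k)$ of $k\le bK$ arguments in $\R^n$. It must be affine in each argument, be computable in $n^bK^{bK}$ operations, and satisfy
\begin{equation}\label{eq:query}
|q(x,\dots,x)|\le e^{bK},\qquad \E|q(x+Z_1,\dots,x+Z_k)|^2\le nK^{bK}\qquad(|x|\le1).
\end{equation}

\begin{proposition}\label{prop:oracle}
Given a window and a query, one can estimate $\E[w(X)q(X,\dots,X)]$ with error at most $e^{-bK}$ and failure probability at most $\eta'\le\frac12$. This takes $n(\sigma K)^{C_bK}\log(1/\eta')$ samples and $n^{C_b}(\sigma K)^{C_bK}\log^2(1/\eta')$ operations.
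\end{proposition}

\begin{proof}
Put $p(x)=q(x,\dots,x)$ and $H(\lambda)=\E[w(\lambda X)p(\lambda X)]$. We need $H(1)$.

\medskip\noindent{\bf Step 1.} Let $0\le\lambda\le\lambda_0:=1/(\sigma\sqrt{t+k})$, and let $\Sigma=\operatorname{diag}(1/t,1,\dots,1)$ have size $k+1$. The matrix $\Sigma'=\Sigma-\lambda^2\sigma^2\mathbf 1\mathbf 1^T$ is positive semidefinite, because $\lambda^2\sigma^2\mathbf 1^T\Sigma^{-1}\mathbf 1\le1$. Take one sample $y$, and add to $(\lambda y,\dots,\lambda y)$ an independent Gaussian vector of covariance $\Sigma'\otimes I_n$. The result $(v_0,\dots,v_k)$ has the law of
\[(\lambda X+t^{-1/2}Z_0,\ \lambda X+Z_1,\ \dots,\ \lambda X+Z_k).\]
So $\mathbf 1_A(v_0)q(v_1,\dots,v_k)$ has mean $H(\lambda)$ and second moment at most $nK^{bK}$.

\medskip\noindent{\bf Step 2.} The formula
\[w(\lambda x)=\E\big[\mathbf 1_A(t^{-1/2}Z)\exp(\lambda\sqrt t\langle x,Z\rangle-\lambda^2t|x|^2/2)\big]\]
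extends $w(\lambda x)$ to an entire function of $\lambda$. For $|x|\le1$ its modulus is at most $e^{t(\operatorname{Im}\lambda)^2/2}$. Let $e$ be a real unit vector. The polynomial $\langle e,p(\lambda x)\rangle$ has degree at most $k$ and is bounded by $e^{bK}$ on $[-1,1]$. By Bernstein's lemma it is bounded by $7^ke^{bK}$ for $|\lambda|\le3$. Hence $|\langle e,H(\lambda)\rangle|\le e^{C_bK}$ for $|\lambda|\le3$.

Let $P=\sum_j\ell_j(\cdot)H(\lambda_j)$ be the Lagrange interpolant of $H$ at the nodes $\lambda_j=j\lambda_0/J$, $0\le j\le J$. Hermite's formula states that
\[H(1)-P(1)=\frac1{2\pi i}\oint_{|\zeta|=3}\frac{H(\zeta)}{\zeta-1}\prod_{j=0}^J\frac{1-\lambda_j}{\zeta-\lambda_j}\,d\zeta .\]
Therefore $|H(1)-P(1)|\le2^{-J}e^{C_bK}$, which is at most $\frac16e^{-bK}$ for some $J\le C_bK$. Moreover
\[\sum_j|\ell_j(1)|\le\sum_j\frac{(J/\lambda_0)^J}{j!(J-j)!}\le(2e/\lambda_0)^J\le(\sigma K)^{C_bK}.\]

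\medskip\noindent{\bf Step 3.} Replace each $H(\lambda_j)$ in $P(1)$ by an average of $n(\sigma K)^{C_bK}$ copies of the estimator from Step 1. By Chebyshev's inequality the result is within $\frac13e^{-bK}$ of $H(1)$ with probability at least $3/4$. Repeat this $C\log(1/\eta')$ times, and return an estimate that is within $\frac23e^{-bK}$ of more than half of the estimates.
\end{proof}

We will call this oracle at most $e^{CK}$ times, each time with fresh samples and with $\eta'=\eta e^{-CK}$. From now on we assume that every call succeeds.

\section{Dimension reduction for tensor powers}\label{sec:tensor}

Write $\tilde x=(x,1)\in\R^{n+1}$ and $\hat x=\tilde x/|\tilde x|$. On the unit ball, $1\le|\tilde x|^2\le2$ and $|\hat x-\hat x'|\le|x-x'|\le2|\hat x-\hat x'|$. If $|x|\le1$ and $x_i=x+Z_i$, then $\E\,\tilde x_i\tilde x_i^T\preceq3I$. So every linear map $U$ with $R$ orthonormal rows satisfies
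\begin{equation}\label{eq:variance}
\E|U(\tilde x_1\otimes\dots\otimes\tilde x_j)|^2\le3^jR .
\end{equation}

\begin{lemma}\label{lem:tensor}
Let $5\le k\le bK$. Within the resources of Theorem~\ref{thm:main} one can compute a map $U:(\R^{n+1})^{\otimes k}\to\R^R$ with orthonormal rows, where $R\le e^{C_bK}$, such that
\[|(I-U^TU)\hat x^{\otimes k}|\le1/k\qquad\text{for all }x\in\MM .\]
Applying $U$ to a product tensor takes $ne^{C_bK}$ operations.
\end{lemma}

\begin{proof}
Let $r=k^{-3}$. By Lemma~\ref{lem:mass}, the $r$-balls centered on $\MM$ have mass at least some $m\ge e^{-C_bK}$. We construct matrices $W_1,\dots,W_k$ with orthonormal rows, and put
\[U_1=W_1,\qquad U_j=W_j(U_{j-1}\otimes U_1),\qquad U=U_k.\]
Let $v_1(x)=\hat x$, and let $v_j(x)=(U_{j-1}\otimes U_1)\hat x^{\otimes j}$ for $j\ge2$. The map $v_j$ is $j$-Lipschitz and $|v_j|\le1$. Estimate
\[B_j=\E\big[|\tilde X|^{2j}v_j(X)v_j(X)^T\big]\]
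within $mr^2/2$ in operator norm. The rows of $W_j$ are the eigenvectors of the estimate whose eigenvalues are at least $mr^2$. Since $\operatorname{tr}B_j\le2^k$, there are at most $2^{k+1}/(mr^2)$ of them.

To estimate $B_1$, use the sample mean of $\tilde y\tilde y^T-\sigma^2\operatorname{diag}(I_n,0)$. Its error is at most $C\sigma^2\sqrt{(n+\log(1/\eta'))/N}$ once $N\ge n+\log(1/\eta')$, by the standard sub-Gaussian covariance bound \cite[Section 4.7]{Ver}. For $j\ge2$, use Proposition~\ref{prop:oracle} with $w=1$. The query is the outer product of two copies of $(U_{j-1}\otimes U_1)(\tilde x_1\otimes\dots\otimes\tilde x_j)$ in separate arguments. It satisfies \eqref{eq:query} by \eqref{eq:variance}.

Let $e$ be a unit vector with $W_je=0$, and let $x\in\MM$. Then $\E\langle e,v_j(X)\rangle^2\le e^TB_je\le2mr^2$. So $|\langle e,v_j(x')\rangle|\le2r$ for some $x'\in\MM\cap B(x,r)$, and thus $|\langle e,v_j(x)\rangle|\le(k+2)r$. This shows that $|v_j(x)|^2-|W_jv_j(x)|^2\le(k+2)^2r^2$. The defects $e_j=1-|U_j\hat x^{\otimes j}|^2$ therefore satisfy $e_1\le(k+2)^2r^2$ and $e_j\le e_{j-1}+e_1+(k+2)^2r^2$. Hence $e_k\le2k(k+2)^2r^2\le k^{-2}$.
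\end{proof}

\section{Algorithm for a coarse net}\label{sec:coarse}

\begin{proposition}\label{prop:coarse}
Let $\delta_0>0$ be a constant. Within the resources of Theorem~\ref{thm:main} one can compute a subset $S_0$ of the unit ball with $|S_0|\le e^{CK}$ and $d_H(S_0,\MM)\le\delta_0$.
\end{proposition}

In this section constants may depend on $\delta_0$. Fix a small $\gamma$ with $5\sqrt\gamma\le\delta_0$. Let $m_0\ge e^{-CK}$ be a lower bound for the mass of the $\gamma/2$-balls centered on $\MM$. Take $k=\lceil C_1K\rceil$ with $C_1$ large, let $U$ and $R$ be given by Lemma~\ref{lem:tensor}, and put $\Psi(x)=U\tilde x^{\otimes k}$.

Given a set $S_0$ of at most $1/m_0$ points in the unit ball, let
\[A_j=\{x:\ \langle x,z\rangle\le|z|^2-j\gamma\ \text{ for all }z\in S_0\}.\]
Let $w$ be the window of $A_6$ with $t=C_2K$, where $C_2$ is chosen after $C_1$. By \eqref{eq:window},
\begin{equation}\label{eq:w}
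w\ge\tfrac12\ \text{ within distance $\gamma/2$ of }A_7,\qquad w\le e^{-t\gamma^2/2}\ \text{ outside }A_5 .
\end{equation}

\subsection{Finding a point of almost maximal norm}
For $g=(g_1,\dots,g_k)\in(\R^{n+1})^k$ define
\[u_g=U(g_1\otimes\dots\otimes g_k),\qquad a_g=\E[w(X)\langle u_g,\Psi(X)\rangle^2],\qquad
\nu_g=a_g^{-1}\,w\,\langle u_g,\Psi\rangle^2\mu .\]
Let $z_g$ be the mean of the probability measure $\nu_g$, and let $v_g=\int|x-z_g|^2d\nu_g$.

\begin{lemma}\label{lem:good}
Suppose that $\MM\cap A_7\neq\emptyset$, and let $x_*$ be a point of maximal norm in this set. If $g$ is standard Gaussian, then with probability at least $3^{-k}/8$,
\begin{equation}\label{eq:good}
|u_g|^2\le8\cdot3^kR,\qquad a_g\ge m_0/20,\qquad v_g\le\gamma^2/4,\qquad|z_g|^2\ge|x_*|^2-3\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $a=\E[w(X)|\tilde X|^{2k}]$ and $\nu=a^{-1}w|\tilde x|^{2k}\mu$. Integrating over $B(x_*,\gamma/2)$ gives $a\ge\frac12m_0(1+|x_*|^2-\gamma)^k$. Since also $|\tilde x|\ge1$, we get
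\begin{equation}\label{eq:tilt}
a\ge m_0/2,\qquad\nu\{|x|^2<|x_*|^2-2\gamma\}\le2m_0^{-1}(1-\gamma/2)^k .
\end{equation}
Let $\PP_0$ be the standard Gaussian law of $g$. Put
\[\psi(x,g)=\prod_{i=1}^k\langle g_i,\hat x\rangle,\qquad\psi'(x,g)=\langle u_g,U\hat x^{\otimes k}\rangle .\]
Then $P=\psi^2\,(\nu\otimes\PP_0)$ is a probability measure, and $P'=\psi'^2\,(\nu\otimes\PP_0)$ has mass at most $1$. By Lemma~\ref{lem:tensor}, $\psi$ and $\psi'$ differ by at most $1/k$ in $L^2(\nu\otimes\PP_0)$. Hence the total mass of $|P-P'|$ is at most $2/k$.

\medskip\noindent{\bf Step 1.} We show that under $P$ the point $x$ can be recovered from $g$. Given $x$, the $g_i$ are independent, with density $\langle g_i,\hat x\rangle^2$ relative to the Gaussian law. For a unit vector $e$, the variable $\langle g_i,e\rangle^2$ has mean $1+2\langle e,\hat x\rangle^2$. By Cauchy--Schwarz it also satisfies $\E\exp(\langle g_i,e\rangle^2/8)\le3$.

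Let $\beta=\gamma/100$, and take a $\beta$-net of $\MM$ with $e^{CK}$ points. Let $\bar x(g)$ be a net point $v$ that maximizes $k^{-1}\sum_i\langle g_i,\hat v\rangle^2$. If $C_1$ is large, Bernstein's inequality and a union bound show that, with probability at least $1-\beta^2$, all these averages are within $\beta^2$ of their means. On that event the maximizer satisfies $\langle\hat v,\hat x\rangle^2\ge1-2\beta^2$. Since $\langle\hat v,\hat x\rangle\ge0$, this gives $|\hat v-\hat x|\le2\beta$ and $|\bar x(g)-x|\le4\beta$. Thus $\int|x-\bar x(g)|^2dP\le20\beta^2$.

\medskip\noindent{\bf Step 2.} Consider the function
\[\ell(x,g)=|x-\bar x(g)|^2+\mathbf 1\{|x|^2<|x_*|^2-2\gamma\}\le5 .\]
By Step 1 and \eqref{eq:tilt}, $\int\ell\,dP'\le\gamma^2/40$ when $C_1$ is large. The $g$-marginal of $P'$ has density $a_g/a$ relative to $\PP_0$, and the conditional law of $x$ given $g$ is $\nu_g$. By Markov's inequality, the set
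\[\mathcal E=\Big\{g:\ a_g\ge a/10,\ \int\ell(x,g)\,d\nu_g(x)\le\gamma^2/4\Big\}\]
has a complement of $P'$-mass at most $1/5$. So $P(\mathcal E)\ge1/2$. For $g\in\mathcal E$ we have $a_g\ge m_0/20$ and $v_g\le\gamma^2/4$, and
\[|z_g|^2=\int|x|^2d\nu_g-v_g\ge|x_*|^2-2\gamma-\gamma^2/2 .\]
Since $\int\psi^4\,d(\nu\otimes\PP_0)=3^k$, Cauchy--Schwarz gives $\PP_0(\mathcal E)\ge3^{-k}/4$. Finally $|u_g|^2$ has mean $R$ under $\PP_0$, so the first condition in \eqref{eq:good} fails with probability at most $3^{-k}/8$.
\end{proof}

\subsection{Algorithm Peel}
The numbers $a_g,z_g,v_g$ are determined by $u_g$ and the tensor
\begin{equation}\label{eq:tensor}
\E\big[w(X)\,\Psi(X)\otimes\Psi(X)\otimes(1,X,|X|^2)\big].
\end{equation}
Write each factor in its own arguments, with $|x|^2$ written as $\langle x',x''\rangle$. By \eqref{eq:variance} this is a query. So the oracle estimates \eqref{eq:tensor} accurately enough for the following to hold, for all $g$ with $|u_g|^2\le8\cdot3^kR$. The error in $a_g$ is at most $m_0/200$. If $a_g\ge m_0/40$, the errors in $z_g$ and $v_g$ are at most $\gamma^2/4$. We project the estimate of $z_g$ onto the unit ball, which does not increase its error.

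\medskip\noindent{\bf Algorithm Peel.} Start with $S_0=\emptyset$.
\begin{enumerate}
\item Form the window $w$ from $S_0$ and estimate \eqref{eq:tensor}.
\item Draw $C3^kK_\eta$ standard Gaussian tuples $g$. Accept $g$ if $|u_g|^2\le8\cdot3^kR$, the estimate of $a_g$ is at least $m_0/30$, and the estimate of $v_g$ is at most $\gamma^2/2$.
\item If no $g$ is accepted, output $S_0$. Otherwise add to $S_0$ the estimated $z_g$ of largest norm among the accepted $g$, and return to 1.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:coarse}]
An accepted $g$ has $a_g\ge m_0/40$ and $v_g\le\gamma^2$. On $\MM$ we have $\langle u_g,\Psi\rangle^2\le8\cdot6^kR$. By \eqref{eq:w}, $\nu_g(A_5)>1/2$ if $C_2$ is large. By Chebyshev's inequality, $\nu_g(B(z_g,2\gamma))\ge3/4$. So each added point $z$ is within $3\gamma$ of some $x(z)\in\MM\cap A_5$.

If $z'$ is added after $z$, then $\langle x(z),z\rangle\ge|z|^2-3\gamma$ and $\langle x(z'),z\rangle\le|z|^2-5\gamma$. The points $x(z)$ are therefore $2\gamma$-separated, and at most $1/m_0$ points are added.

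By Lemma~\ref{lem:good}, outside an event of probability $\eta/10$, every round with $\MM\cap A_7\ne\emptyset$ draws some $g$ satisfying \eqref{eq:good}. Such a $g$ is accepted, so the round adds a point $z$ with $|z|^2\ge|x_*|^2-4\gamma$. In particular $\MM\cap A_7$ is empty when the algorithm stops. Each $x\in\MM$ thus leaves $A_7$ in some round. In that round $|x|\le|x_*|$ and $\langle x,z\rangle>|z|^2-7\gamma$. Hence
\[|x-z|^2=|x|^2-2\langle x,z\rangle+|z|^2\le18\gamma\le\delta_0^2.\qedhere\]
\end{proof}

\section{Tangent planes and refinement of the net}\label{sec:refine}

\subsection{Tangent planes}
\begin{lemma}\label{lem:planes}
For each $\alpha\in(0,1)$ there is $c_\alpha>0$ with the following property. From a finite set $S$ with $d_H(S,\MM)\le c_\alpha$ one can compute, in $(n|S|)^Ce^{C_\alpha d}$ operations, $d$-dimensional subspaces $T_z$, $z\in S$, such that
\begin{equation}\label{eq:planes}
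\|\Pi_{T_z}-\Pi_x\|\le\alpha+C|x-z|\qquad\text{for all }x\in\MM .
\end{equation}
\end{lemma}

\begin{proof}
Let $p\in\MM$ be nearest to $z$, and put $a=\alpha/100$, $r=ca$ and $c_\alpha=car$. The graph representation shows that
\[Y=\{(z'-z)/r:\ z'\in S,\ |z'-z|\le r\}\]
is within Hausdorff distance $a$ of the unit ball of $T_p\MM$.

Start with $E=\{0\}$. While some point of $Y$ is farther than $2a$ from $E$, adjoin it to $E$. Each step adds a unit vector $e\perp E$ with $|\Pi_pe|>a$. Since $\operatorname{tr}\Pi_p=d$, there are at most $d/a^2$ steps. At the end $\|\Pi_E^\perp\Pi_p\|\le3a$.

For a unit vector $e$, the number $h(e)=\max_{y\in Y}\langle y,e\rangle$ satisfies $|h(e)^2-|\Pi_pe|^2|\le2a$. By linear programming, find a symmetric operator $Q$ on $E$ with $|\langle Qe,e\rangle-h(e)^2|\le3a$ for all $e$ in a $\frac14$-net of the unit sphere of $E$. The operator $\Pi_E\Pi_p\Pi_E$ is a solution, and every solution is within $10a$ of it. Thus $\|Q-\Pi_p\|\le16a$. Let $T_z$ be spanned by the eigenvectors of $Q$ with eigenvalue above $1/2$. Then $\|\Pi_{T_z}-\Pi_p\|\le\alpha$, and \eqref{eq:tangent} gives \eqref{eq:planes}.
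\end{proof}

\subsection{Polynomial localization}
Apply Proposition~\ref{prop:coarse} with a small $\delta_0$, and then Lemma~\ref{lem:planes} with $\alpha=1/100$. Fix $z\in S_0$, and let $T=T_z$ and $u(x)=\Pi_T(x-z)$. By the inverse function theorem there are a constant $r_0\ge100\delta_0$ and a map
\[\varphi:\{u\in T:|u|<2r_0\}\to\MM\]
such that $u(\varphi(u))=u$, and $x=\varphi(u(x))$ for $x\in\MM\cap B(z,r_0)$. It satisfies $\|D\varphi\|\le2$, and its derivatives up to order $s$ are bounded by $C$. Also $\varphi(u)\in B(z,r_0/8)$ for $|u|\le2\delta_0$.

Let $w$ be the window of
\[A=\{y:\ |y-z|\le|y-z'|\text{ for all }z'\in S_0\text{ with }|z'-z|\ge r_0/2\},\]
with $t=CK$ and $C$ large. The set $A$ contains $B(z,r_0/4)$. A point $x\in\MM\setminus B(z,r_0)$ is within $\delta_0$ of one of the points $z'$, so $\dist(x,A)\ge r_0/8$. By \eqref{eq:window}, $w\ge\frac12$ on $B(z,r_0/8)$, and $w\le e^{-tr_0^2/128}$ on $\MM\setminus B(z,r_0)$.

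Let $m$ be an odd integer of order $C\eps^{-1/s}$, and put $h=3/m$ and $\ell=d+s$. With $\mathsf T_m$ the Chebyshev polynomial, let $\kappa(\rho)=\mathsf T_m(\rho/3)/(m\rho/3)$. This is an even polynomial. The identity $|\mathsf T_m(\sin\vartheta)|=|\sin m\vartheta|$ gives
\[|\kappa(\rho)|\le\min\{1,h/\rho\}\ \text{ on }[0,3],\qquad|\kappa(\rho)|\ge\tfrac12\ \text{ on }[0,h].\]
For $a\in T$ with $|a|\le3\delta_0/2$, let $\nu_a$ be the probability measure proportional to $w(x)\,\kappa(|u(x)-a|)^{2\ell}\mu(dx)$.

\begin{lemma}\label{lem:local}
The normalizing constant of $\nu_a$ is at least $e^{-CK}$. Moreover
\[\nu_a(\MM\setminus B(z,r_0))\le h^s,\qquad\int|u(x)-a|^s\,d\nu_a\le Ch^s .\]
\end{lemma}

\begin{proof}
The Jacobian of $\varphi$ lies between $1$ and $2^d$. Integrating over $|u-a|\le h$ gives
\[\int_\MM w\,\kappa^{2\ell}\,d\vol\ge\tfrac124^{-\ell}\omega_dh^d .\]
Dividing by $V$ and using \eqref{eq:dlogK} proves the first claim. The second claim follows if $t/K$ is large. For the third, the part of $\MM\cap B(z,r_0)$ where $|u-a|>16h$ contributes to $\int|u-a|^sw\kappa^{2\ell}d\vol$ at most
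\[2^d\,d\,\omega_d\int_{16h}^\infty\rho^{s+d-1}(h/\rho)^{2\ell}\,d\rho\le8^{-\ell}\omega_dh^{d+s}.\]
After normalization this is at most $h^s$. The rest of $\MM$ contributes at most $(16h)^s+3^sh^s$.
\end{proof}

The function $\kappa(|u-a|)^{2\ell}$ is a polynomial of degree at most $\ell m\le CK$ in $|u-a|^2$. It is bounded by $1$ when $|u-a|^2\le9$, so the absolute values of its coefficients sum to at most $e^{CK}$. Replace each factor $|u-a|^2$ by $\langle u(x')-a,u(x'')-a\rangle$, in new arguments. Under the noise in \eqref{eq:query}, each such factor has second moment at most $Cd$. We thus obtain a query, and it remains a query when multiplied by $x$ or by a monomial in $u$ of degree less than $s$. By Lemma~\ref{lem:local}, the oracle estimates the corresponding moments of $\nu_a$ within $h^sd^{-s}$.

\subsection{The refined net}
\begin{proposition}\label{prop:fine}
Within the resources of Theorem~\ref{thm:main} one can compute a set $S$ with $|S|\le e^{CK}$ and $d_H(S,\MM)\le\eps$.
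\end{proposition}

\begin{proof}
Fix $u_0\in T$ with $|u_0|\le\delta_0$. We estimate $\varphi(u_0)$. Let $H$ be a large constant, and let $\mathcal A$ be an $h$-net of $\mathcal B=T\cap B(u_0,Hh)$ with at most $(CH)^d$ points. Since $\eps$ is small, $Hh\le\delta_0/2$.

Let $P$ be a real polynomial on $T$ of degree less than $s$, with $\max_{\mathcal B}|P|=|P(u')|=1$ and $u'\in\mathcal B$. Kellogg's inequality \cite{Kel} states that a polynomial of degree $j$ bounded by $1$ on a Euclidean unit ball has gradient at most $j^2$ there. Iterating it and using Taylor's formula gives
\[|P(u)-P(u')|\le C\sum_{j=1}^{s-1}\Big(\frac{|u-u'|}{Hh}\Big)^j\qquad(u\in T).\]
Take $a\in\mathcal A$ within $h$ of $u'$. By Lemma~\ref{lem:local}, $|\int P\,d\nu_a-P(u')|\le C/H\le\frac12$. Hence every $P$ of degree less than $s$ satisfies $|P(u_0)|\le2\max_a|\int P\,d\nu_a|$. By the Hahn--Banach theorem there are weights $c_a$ with
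\[\sum_a|c_a|\le2,\qquad\sum_ac_a\int P\,d\nu_a=P(u_0)\quad\text{whenever }\deg P<s .\]
Using the estimated moments, a linear program finds weights with $\sum|c_a|\le2$ for which this identity holds up to $Ch^sd^{-s}$ for each monomial in $u-u_0$.

Let $Q$ be the Taylor polynomial of $\varphi$ at $u_0$ of degree $s-1$. It consists of at most $Cd^s$ monomials, with coefficients of norm at most $C$. We have $|x-Q(u(x))|\le C|u(x)-u_0|^s$ on $\MM\cap B(z,r_0)$, and $|x-Q(u(x))|\le C$ on all of $\MM$. By Lemma~\ref{lem:local}, $\int|x-Q(u(x))|\,d\nu_a\le Ch^s$. Therefore
\[\Big|\sum_ac_a\int x\,d\nu_a-\varphi(u_0)\Big|\le Ch^s .\]
Let $S$ consist of the estimates of these sums, for all $z\in S_0$ and all $u_0$ in an $h^s$-net of $\{|u_0|\le\delta_0\}$. Every point of $\MM$ is within $\delta_0$ of some $z\in S_0$. So $d_H(S,\MM)\le Ch^s\le\eps$. By \eqref{eq:dlogK}, $|S|\le e^{CK}$.
\end{proof}

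\section{Implicit description of the output manifold}\label{sec:output}

Let $s\ge3$. This section uses no samples. We replace $V$ by $10V/\eta$, so that $e^{-K}\le\eta/10$ and $K$ is of order $K_\eta$.

Let $\alpha$ be a small constant, chosen last. In this section $c$ and $C$ depend only on $s,\tau,\Lambda$, and not on $\alpha$ or $\theta$. We are given a set $S$ with $|S|\le e^{C_\alpha K}$ and $d_H(S,\MM)\le\delta=c\eps$, together with planes $T_z$ satisfying \eqref{eq:planes}. Since $\eps$ is small, we may assume $\delta\le\alpha^2$. Let $p(z)\in\MM$ be nearest to $z$. Put
\[\rho=K^{-s-1}\le\delta,\qquad B=K^{s+4},\qquad h=B^{-4},\qquad\kappa=B^{-5}.\]

A partition of unity would lose powers of $d$ in the reach. We instead approximate a retraction onto $\MM$, and impose the desired derivative bounds as convex constraints. A random projection keeps the resulting program small.

\subsection{Random projection}
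Cover $\MM$ by $e^{CK}$ of the charts $\varphi=\varphi_p$, restricted to $|u|\le c$, in such a way that any two nearby points lie well inside a common chart. Let $\mathcal T$ consist of the vectors
\[\varphi(u),\quad\varphi(u)-\varphi'(u'),\quad\int_0^1D\varphi(u+t(u'-u))e\,dt,\quad D^2\varphi(u)(e,e'),\quad\frac{(D^2\varphi(u)-D^2\varphi(u'))(e,e')}{|u-u'|+\kappa},\]
where $\varphi,\varphi'$ are such charts and $|e|,|e'|\le1$. For each $z\in S$ we also include $(z-p(z))/\delta$, and $\Pi_{T_z}^\perp e/\alpha$ for all $e$ in the unit ball of $T_{p(z)}\MM$.

The set $\mathcal T$ lies in $B(0,C)$. It is a union of $e^{C_\alpha K}$ sets, each a $C\kappa^{-2}$-Lipschitz image of a product of at most four $d$-balls. By Dudley's inequality and \eqref{eq:dlogK}, its Gaussian width $W$ is at most $C_\alpha\sqrt K$.

Let $G$ be a $D\times n$ matrix with independent $N(0,1/D)$ entries. The matrix deviation inequality \cite{LMPV} states that, with probability at least $1-e^{-K}$,
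\[\sup_{v\in\mathcal T}\big||Gv|-|v|\big|\le C\big(W+\sqrt K\sup_{v\in\mathcal T}|v|\big)/\sqrt D .\]
For $D=\lceil C_\alpha K\rceil\le K^2$ the right side is at most $\alpha$. We assume that this event occurs. Then $G$ preserves, up to a factor $1\pm C\alpha$, the lengths of the chords of $\MM$, of the tangent vectors of $\MM$, and of the vectors in each $T_z$.

Equip $\R^n$ with the Hilbert norm $|v|_*=(|v|^2+|Gv|^2)^{1/2}$. \emph{Until the end of this section, operator norms and $O(\cdot)$ terms refer to $|\cdot|_*$ on $\R^n$ and to the Euclidean norm on $\R^D$ and on the chart domains.} Thus $\|G\|\le1$, $|z-p(z)|_*\le C\delta$, and
\begin{equation}\label{eq:charts}
\|D\varphi\|+\|D^2\varphi\|\le C,\qquad\|D^2\varphi(u)-D^2\varphi(u')\|\le C(|u-u'|+\kappa).
\end{equation}

The manifold $G\MM$ satisfies \eqref{eq:federer} with a constant $c$ in place of $\tau$. For two points in one chart this follows from \eqref{eq:charts}, and other pairs are at distance at least $c$. For $y$ within distance $c$ of $G\MM$, let $\Phi(y)\in\MM$ be the point whose image is nearest to $y$. For a plane $T$ on which $G$ is injective, define $J_T:\R^D\to T$ by $GJ_T=\Pi_{GT}$. Put $J(y)=J_{T_{\Phi(y)}\MM}$ and $J_z=J_{T_z}$.

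\begin{lemma}\label{lem:Phi}
For $z\in S$ and $y,y'\in B(Gz,2\alpha)$ we have $\|D\Phi(y)\|+\|DJ(y)\|\le C$ and
\begin{gather*}
|\Phi(Gz)-z|_*\le C\delta,\qquad\|D\Phi(y)-J_z\|+\|J(y)-J_z\|\le C\alpha,\\
\|D\Phi(y)-D\Phi(y')\|+\|DJ(y)-DJ(y')\|\le C(|y-y'|+\kappa).
\end{gather*}
\end{lemma}

\begin{proof}
In a chart put $\psi=G\varphi$. Then $\Phi(y)=\varphi(u(y))$, where $u(y)$ solves $D\psi^T(\psi-y)=0$. The implicit function theorem gives
\[Du=\big(D\psi^TD\psi+\langle D^2\psi,\psi-y\rangle\big)^{-1}D\psi^T,\qquad J=D\varphi\,(D\psi^TD\psi)^{-1}D\psi^T .\]
Here $D\psi^TD\psi\succeq\frac12I$ and $|\psi-y|\le C\alpha$. The bounds on $D\Phi$, $DJ$ and their increments now follow from \eqref{eq:charts}, and so does $\|D\Phi-J\|\le C\alpha$.

Since $\Phi(Gp(z))=p(z)$, we get $|\Phi(Gz)-z|_*\le C\delta$ and $\|J(y)-J_{T_{p(z)}\MM}\|\le C\alpha$. By the choice of $\mathcal T$, the map $\Pi_{T_z}$ moves the unit vectors of $T_{p(z)}\MM$ by at most $C\alpha$ in $|\cdot|_*$. The formula for $J$, applied to an orthonormal frame of $T_{p(z)}\MM$ and to its image, gives $\|J_{T_{p(z)}\MM}-J_z\|\le C\alpha$.
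\end{proof}

\subsection{The convex program}
Let $\chi$ be a $C^\infty$ probability density on $\R^D$ supported in $B(0,\rho)$. We take a product of one-dimensional bumps of width $\rho/\sqrt D$ with elementary primitives. For every bounded function $a$,
\begin{equation}\label{eq:mollify}
\|D^j(\chi*a)\|\le(CD/\rho)^j\sup|a|\le B^j\sup|a|\qquad(1\le j\le3).
\end{equation}
Divide $[-4,4]^D$ into $K^{C_\alpha K}$ cubes of diameter at most $\kappa$. The unknowns are functions $a_1$ and $a_2$ that are constant on each cube and have norm at most $C_1$. The first takes values in $\R^n$ and the second in the linear maps $\R^D\to\R^n$. Put $\widehat\Phi=\chi*a_1$ and $\widehat J=\chi*a_2$. For all $z\in S$, $y\in B(Gz,\alpha)$ and unit vectors $e\in\R^D$ we require:
\begin{itemize}
\item[(a)] $|\widehat\Phi(Gz)-z|_*\le C_1\delta$;
\item[(b)] $\|D\widehat\Phi(y)-J_z\|\le C_1\alpha$ and $\|\widehat J(y)-J_z\|\le C_1\alpha$;
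\item[(c)] $\|D^2\widehat\Phi(y)\|$, $\|D\widehat J(y)\|$ and $\|D^2\widehat J(y)\|$ are at most $C_1$;
\item[(d)] $|\Pi_{T_z}^\perp D^2\widehat\Phi(y)(e,e)|\le1/\tau+C_1\alpha$.
\end{itemize}

\begin{lemma}\label{lem:program}
If $C_1$ is large, these conditions can be satisfied with $C_1/2$ in place of $C_1$. A solution with $2C_1$ in place of $C_1$ can be found in $n^CK^{C_\alpha K}$ operations.
\end{lemma}

\begin{proof}
Extend $\Phi$ and $J$ by zero, and let $a_1,a_2$ take their values at the centers of the cubes. On $B(Gz,3\alpha/2)$ these differ from $\Phi,J$ by $O(\kappa)$. By \eqref{eq:mollify}, $\widehat\Phi,\widehat J$ and their first two derivatives are within $C\kappa B^2\le\delta$ of those of $\chi*\Phi,\chi*J$ on $B(Gz,\alpha)$. Lemma~\ref{lem:Phi} now gives (a), (b) and the bound on $D\widehat J$.

For unit vectors $e,e'$, \eqref{eq:mollify} gives
\[D^2(\chi*\Phi)(y)(e,e')=(\chi*\Delta)(y)+O(hB^3),\qquad\Delta(y')=\frac{D\Phi(y'+he)e'-D\Phi(y')e'}h .\]
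Here $hB^3\le\alpha$. Since $\kappa\le h$, Lemma~\ref{lem:Phi} gives $|\Delta|_*\le C$. The same argument applies to $J$, and (c) follows.

For (d) take $e'=e$, and put $x=\Phi(y')$ and $x'=\Phi(y'+he)$. By Lemma~\ref{lem:Phi}, $D\Phi$ increases Euclidean lengths by a factor at most $1+C\alpha$. So $x$ and $x'$ are joined in $\MM$ by a curve of length at most $(1+C\alpha)h$. Also $D\Phi(y')e\in T_x\MM$ and $D\Phi(y'+he)e\in T_{x'}\MM$. By \eqref{eq:tangent},
\[|\Pi_x^\perp\Delta(y')|\le(1+C\alpha)^2/\tau .\]
By \eqref{eq:planes}, replacing $\Pi_x^\perp$ with $\Pi_{T_z}^\perp$ costs at most $C\alpha$. This proves (d).

To compute a solution, impose (b)--(d) only for $y$ and for the unit vector arguments in $\kappa$-nets. By \eqref{eq:mollify}, the conditions then hold everywhere with $2C_1$. What remains is a system of $K^{C_\alpha K}$ convex norm constraints in $nK^{C_\alpha K}$ variables. Its solution set is bounded, and by the first part it contains a ball of radius $\delta B^{-3}$. The ellipsoid method \cite{GLS} finds a solution in polynomial time.
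\end{proof}

\subsection{The output manifold}
Let $\Omega$ be the union of the balls $\Omega_z=\{x:|x-z|_*<\alpha\}$, $z\in S$. On $\Omega$ define
\begin{equation}\label{eq:Frec}
\begin{gathered}
R(x)=\widehat\Phi(Gx),\qquad P(x)=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}\big(\zeta I-\widehat J(Gx)G\big)^{-1}d\zeta,\\
F_{rec}(x)=(I-P(x))(x-R(x)),\qquad\Mr=\{x\in\Omega:\ F_{rec}(x)=0\}.
\end{gathered}
\end{equation}
The operator $P_z=J_zG$ is a projection onto $T_z$ with $\|P_z\|\le C$. By (b) and (c), $P(x)$ is a well defined projection, and on $\Omega_z$
\[DR=P_z+O(\alpha),\qquad P=P_z+O(\alpha),\qquad\|D^2R\|+\|DP\|+\|D^2P\|\le C .\]
Put $E(x)=x-R(x)$. By (a), $E(z)=O(\delta)$, and so $E=O(\alpha)$ on $\Omega_z$. It follows that
\begin{equation}\label{eq:DF}
F_{rec}(z)=O(\delta),\qquad DF_{rec}=I-P_z+O(\alpha),\qquad D^2F_{rec}=O(1)\qquad\text{on }\Omega_z .
\end{equation}

\begin{lemma}\label{lem:graph}
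The set $\Mr$ is a closed $d$-dimensional $C^\infty$ manifold. It is within Hausdorff distance $C\delta$ of both $S$ and $\MM$ in the norm $|\cdot|_*$. In the cylinder
\[\{z+a+b:\ a\in T_z,\ b\in\ker P_z,\ |a|_*<\alpha/2,\ |b|_*<\alpha/2\}\]
it is a graph $b=\beta(a)$, with $|\beta(0)|_*\le C\delta$, $\|D\beta\|\le C\alpha$ and $\|D^2\beta\|\le C$.
\end{lemma}

\begin{proof}
We have $F_{rec}(x)\in\ker P(x)$ and $\|P(x)-P_z\|<1$. So on $\Omega_z$ the equation $F_{rec}=0$ is equivalent to $(I-P_z)F_{rec}=0$. By \eqref{eq:DF}, the map $b\mapsto b-(I-P_z)F_{rec}(z+a+b)$ is a $C\alpha$-contraction that preserves the ball $|b|_*\le\alpha/4$. This gives the graph, and implicit differentiation gives the bounds on $\beta$.

Let $x\in\Mr$, and let $z\in S$ be nearest to $x$ in $|\cdot|_*$. By \eqref{eq:DF} and Lemma~\ref{lem:Phi}, both $x$ and $\Phi(Gx)$ equal
\[z+P_z(x-z)+O(\delta+\alpha|x-z|_*).\]
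The point $\Phi(Gx)\in\MM$ is within $C\delta$ of $S$ in $|\cdot|_*$. By the choice of $z$, $|x-z|_*\le C\delta+C\alpha|x-z|_*$, so $|x-z|_*\le C\delta$. Thus $\Mr$ is compact, and each of its points is well inside one of the cylinders. The lemma follows.
\end{proof}

\subsection{Analysis of reach}
\begin{lemma}\label{lem:reach}
$\reach(\Mr)\ge(1-C\alpha)\tau$.
\end{lemma}

\begin{proof}
We treat the two cases of Proposition~\ref{prop:AKC}. Let $x\in\Mr$, and take $z\in S$ with $|x-z|_*\le C\delta$.

\medskip\noindent{\bf Case 1: curvature.} Let $v\in T_x\Mr$ with $|v|=1$. By Lemma~\ref{lem:graph} there is a curve $x(t)$ in $\Mr$ through $x$ with velocity $\dot x=v$ and $|\ddot x|_*\le C$. Also $v=P_zv+O(\alpha)$, and so $|Gv|\le1+C\alpha$. On $\Mr$ we have $x=R(x)+P(x)E(x)$. Differentiating twice along the curve gives
\[\ddot x=D^2\widehat\Phi(Gv,Gv)+DR\,\ddot x+P\ddot E+2\dot P\dot E+\ddot PE .\]
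The last two terms are $O(\alpha)$, since $E=O(\alpha)$ and $\dot E=(I-P_z)v+O(\alpha)=O(\alpha)$. The second and third terms are within $O(\alpha)$ of $T_z$. So (d) gives $|\Pi_{T_z}^\perp\ddot x|\le1/\tau+C\alpha$. The planes $T_z$ and $T_x\Mr$ are at angle $O(\alpha)$. Hence the geodesic with initial velocity $v$ has curvature at most $1/\tau+C\alpha$ at $x$.

\medskip\noindent{\bf Case 2: a normal chord.} Let $x'\in\Mr$ be such that $x'-x$ is normal at $x$, and put $\ell=|x'-x|>0$. Choose $p,p'\in\MM$ within $C\delta$ of $x,x'$ in $|\cdot|_*$. Then $|x'-x|_*\le C(\ell+\delta)$. If $\ell<c\alpha$, both points lie on the graph of Lemma~\ref{lem:graph}, whose chords are almost tangent. So $\ell\ge c\alpha$, and therefore $\delta\le C\alpha\ell$. The planes $T_x\Mr$ and $T_p\MM$ are at angle $O(\alpha)$. By \eqref{eq:federer},
\[\ell\le|\Pi_p^\perp(p'-p)|+C\alpha\ell\le(1+C\alpha)\frac{\ell^2}{2\tau}+C\alpha\ell .\]
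Hence $\ell\ge2\tau(1-C\alpha)$.
\end{proof}

\subsection{Final result}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 1 is Proposition~\ref{prop:fine}. For part 2, choose $\alpha$ so that $C\alpha\le\theta$ in Lemma~\ref{lem:reach}. Apply part 1 with accuracy $\delta=c\eps$, and then Lemmas~\ref{lem:planes} and \ref{lem:program}--\ref{lem:reach}. Apart from the estimate of $B_1$ in Lemma~\ref{lem:tensor}, samples are used only in $e^{CK}$ calls to Proposition~\ref{prop:oracle}. This gives the stated number of samples. The failure probabilities of the estimates, of Algorithm Peel and of the matrix $G$ add up to at most $\eta$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section constants depend only on $s$, and $r_*=1/100$.

\begin{lemma}\label{lem:moments}
Let $\MM,\MM'$ be manifolds in the unit ball with $d_H(\MM,\MM')>2\eps$, whose uniform measures $\mu,\mu'$ have equal moments up to degree $k$. An estimator that has error at most $\eps$ with probability $3/4$ for both of them needs $N\ge\frac13\sigma^{k+1}\sqrt{(k+1)!}$.
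\end{lemma}

\begin{proof}
Let $L,L'$ be the densities of one observation relative to $N(0,\sigma^2I_n)$. Under that Gaussian law,
\[\E(L-L')^2=\iint e^{\langle x,x'\rangle/\sigma^2}d(\mu-\mu')(x)\,d(\mu-\mu')(x')\le\sum_{j>k}\frac4{\sigma^{2j}j!}\le\frac8{\sigma^{2k+2}(k+1)!}.\]
The total variation distance for $N$ observations is at most $\frac N2(\E(L-L')^2)^{1/2}$. The estimator forces it to be at least $1/2$.
\end{proof}

\subsection{Bumps on a sphere}
\begin{lemma}\label{lem:bumps}
Let $\tau\le\tau_0$, $\Lambda\ge\Lambda_0$ and $\eps\le\eps_0$. There are two connected $1$-exposed manifolds in $\G^s(d,d+1,1,\tau,\Lambda)$, at Hausdorff distance at least $3\eps$, whose uniform measures have equal moments up to degree $cd\eps^{-1/s}$.
\end{lemma}

\begin{proof}
Let $r\le1/200$, and let $o_1,\dots,o_m$ be a maximal $10r$-separated subset of $S^d$. A cap of Euclidean radius $10r$ has normalized measure at most $(10r)^d$, so $m\ge(10r)^{-d}$. For $|t|\le1$, let $a_i(t)$ be the point at signed distance $2rt$ from $o_i$ along a fixed great circle. Fix a smooth $\chi:\R\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. For $t\in[-1,1]^m$ put
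\[b_t(x)=c_1r^s\sum_i\chi\big(|x-a_i(t_i)|^2/r^2\big),\qquad\MM_t=\{r_*(1+b_t(x))x:\ x\in S^d\}.\]
The summands have disjoint supports, so $\|D^jb_t\|\le Cc_1$ for $j\le s$. For small $c_1$, $\MM_t$ is a convex hypersurface with principal curvatures in $[1/(2r_*),2/r_*]$, and its volume is at most $(2r_*)^d\vol(S^d)\le1$. By Blaschke's rolling theorem it is $1$-exposed and has reach at least $r_*/2$. The inverse function theorem gives (H2).

Let $k=\lfloor d/(200r)\rfloor$, and let $p$ be a polynomial of degree at most $k$. The bumps are congruent and rotationally symmetric, so
\[\int_{\MM_t}p\,d\vol=\int_{r_*S^d}p\,d\vol+\sum_i(\mathcal Ap)(a_i(t_i)),\]
where $(\mathcal Ap)(a)$ is the change in the integral caused by one bump at $a$. Write $p$ as a sum of terms $|x|^{2l}Y(x)$, with $Y$ a homogeneous harmonic polynomial of degree at most $k$. By the Funk--Hecke formula, $\mathcal A$ sends each term to a multiple of $Y$. So $\mathcal Ap$ belongs to the space $\mathcal P_k$ of polynomials of degree at most $k$ on $S^d$, and
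\[\dim\mathcal P_k\le2\binom{d+k}d\le2(36r)^{-d}<m .\]
Apply the Borsuk--Ulam theorem on $\partial[-1,1]^m$ to the map that sends $t$ to the functional $P\mapsto\sum_iP(a_i(t_i))$ on $\mathcal P_k$. We obtain $t$, with some $|t_i|=1$, such that $\MM_t$ and $\MM_{-t}$ give the same integral for every $p$. In particular their volumes agree.

The function $b_{-t}$ vanishes within distance $2r$ of $a_i(t_i)$. So the tip of the $i$-th bump of $\MM_t$ is at distance at least $r_*c_1r^s$ from $\MM_{-t}$. Choose $r$ so that this equals $3\eps$.
\end{proof}

\subsection{Long curves}
\begin{lemma}\label{lem:curves}
Let $\tau\le\tau_0$ and $\Lambda\ge\Lambda_0$, and suppose that $L=d\log(2d)+\log V$ exceeds a large constant. If $n\ge CL$, there are two connected $1$-exposed manifolds in $\G^s$, at Hausdorff distance at least $r_*/5$, whose uniform measures have equal moments up to degree $cL$.
\end{lemma}

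\begin{proof}
Let $m=\lfloor e^{L/2}\rfloor$, $D=\lceil C\log m\rceil$ and $k=\lfloor c\log m\rfloor$. Choose $a_1,\dots,a_D$ independently and uniformly from $\{m+1,\dots,2m\}$, and put $f(t)=D^{-1}\sum_je^{ia_jt}$. We claim that with positive probability
\begin{itemize}
\item[(i)] $|f(t)|\le0.98$ for $1/m\le|t|\le\pi$;
\item[(ii)] $\sum_j\nu_ja_j\ne0$ for all $\nu\in\mathbb Z^D$ with $0<\sum_j|\nu_j|\le k$.
\end{itemize}
In the range of (i), $|\E f(t)|=|\sin(mt/2)|/(m|\sin(t/2)|)\le0.96$. Since $f$ is $2m$-Lipschitz, Hoeffding's inequality at $O(m)$ points gives (i) with probability at least $3/4$ if $C$ is large. Each relation in (ii) has probability at most $1/m$. If $c$ is small, there are at most $\binom{2D+k}k\le\sqrt m$ of them. This proves the claim.

Let $\Gamma(t)=r_*D^{-1/2}(e^{ia_1t},\dots,e^{ia_Dt})\in\mathbb C^D$. Then
\[|\Gamma(t)\mp\Gamma(t')|^2=2r_*^2\big(1\mp\operatorname{Re}f(t-t')\big).\]
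By (i), both distances are at least $r_*/5$ when $1/m\le|t-t'|\le\pi$. When $|t-t'|\le1/m$ we have $|\Gamma(t)+\Gamma(t')|\ge r_*$ and $|\Gamma(t)-\Gamma(t')|\ge cm|t-t'|$. The speed of $\Gamma$ is constant and lies between $r_*m$ and $2r_*m$, and $|\Gamma^{(j)}|\le r_*(2m)^j$. So $\Gamma$ is an embedded closed curve, its derivatives in arc length up to order $s$ are bounded, and its reach is at least $c$ by \eqref{eq:federer}. Also $\dist(\Gamma,-\Gamma)\ge r_*/5$.

By (ii), a monomial $z^\beta\bar z^{\beta'}$ of degree at most $k$ integrates to zero over $\Gamma$ unless $\beta=\beta'$. In that case its degree is even. Hence $\Gamma$ and $-\Gamma$ have equal moments up to degree $k$.

Take $\MM_\pm=(\pm\Gamma)\times r_*S^{d-1}\subset\R^{2D+d}$, omitting the second factor if $d=1$. These manifolds lie on a sphere of radius less than $1$, so they are $1$-exposed. They inherit the bounds on reach and derivatives from their factors. Since $\omega_d\le(2\pi e/d)^{d/2}$, their volume is at most $4\pi m\,r_*^d\,d\,\omega_d\le m(2d)^{-d/2}\le V$.
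\end{proof}

\subsection{Proofs of the lower bound and the corollaries}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Part 1 follows from Lemmas~\ref{lem:moments} and \ref{lem:bumps}. In part 2 we have $K=K_0+L$. If $K_0\ge K/2$, part 1 gives $N\ge(\sigma K)^{cK}$. Otherwise $L\ge K/2$ is large, and Lemmas~\ref{lem:moments} and \ref{lem:curves} give the same bound.

Finally, translate $r_*S^d\subset\R^{d+1}$ by $2^{n-d-1}$ vectors of $\R^{n-d-1}$ that have norm at most $1/2$ and are $1/4$-separated. The translates are $1/4$-separated in Hausdorff distance. The Kullback--Leibler divergence between any two laws of the sample is at most $N/(2\sigma^2)$. Fano's inequality gives $N\ge cn$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:rate} and \ref{cor:dim}]
In Corollary~\ref{cor:rate}, $K\log K\asymp\eps^{-1/s}\log(1/\eps)$. For the upper bound use Theorem~\ref{thm:main} with $\eta=1/N$, and project $S$ onto the unit ball. For the lower bound use part 1 of Theorem~\ref{thm:lower}.

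In Corollary~\ref{cor:dim}, $K\log K\asymp d\log^2(2d)$. This is $O(\log n)$ exactly when $d=O(\log n/(\log\log n)^2)$. For the negative statement, use part 2 of Theorem~\ref{thm:lower} if $d\le\sqrt n$, and part 1 otherwise.
\end{proof}

\section{Open questions and remarks}
\begin{enumerate}
\item The bound on the reach is essentially best possible, since a closed manifold within distance $\eps$ of a sphere of radius $\tau$ has reach at most $\tau+\eps$. Dilating $\Mr$ by $1/(1-\theta)$ gives reach at least $\tau$, at an extra Hausdorff cost of $O(\theta)$ for $\theta\le1/2$.
\item For $s=2$ our efficient algorithm returns only the net $S$. Any member of $\G^2$ within distance $\eps$ of $S$ is a $2\eps$-approximation of reach at least $\tau$, so the sample complexity is the same as for the net. We do not know how to find a manifold of comparable reach in time $n^{O(1)}K^{O(K)}$. Section~\ref{sec:output} uses the Lipschitz bound on $D^2f_p$.
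\item We have not optimized the dependence of the constants on $\tau$, $\Lambda$ and $\theta$. The constants in the exponents of Theorems~\ref{thm:main} and \ref{thm:lower} do not match.
\end{enumerate}

\end{document}
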